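\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem*{problem*}{Open Problem}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\CK}{\mathrm{C}}
\newcommand{\Z}{\mathbb{Z}}

\title{Periodic Layers Give a Short Proof of the\\ Destombes--Romashchenko Theorem on Non-Sofic Shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Destombes and Romashchenko constructed effective shifts on $\Z^2$ in which every $n\times n$ pattern has plain Kolmogorov complexity $O(\log n)$ and time-bounded Kolmogorov complexity $\Omega(n^{2-\epsilon})$. They deduced that an effective shift with polynomial block complexity need not be sofic. We give a short self-contained proof of these results. We split the plane into layers and color each layer periodically, independently of the others, using one counting argument. The degree of the polynomial in our construction is optimal up to an additive constant.
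\end{abstract}

\section{Introduction}

Symbolic dynamics studies \emph{shifts}, which are sets of colorings of a grid defined by forbidding finite patterns. A shift has \emph{finite type} (is an SFT) if finitely many forbidden patterns suffice. It is \emph{sofic} if it is a letter-by-letter image of an SFT, and \emph{effective} if an algorithm can list the forbidden patterns. Each of these classes is strictly contained in the next one. On $\Z^2$ the sofic shifts can simulate involved computations (see \cite{cgpv} for a recent general result), and it is often hard to tell whether a given effective shift is sofic.

The usual way to rule out soficness starts from the fact that, in an SFT, an $n\times n$ square interacts with the rest of the plane only through the $O(n)$ letters around it.

\begin{example}[incompressible patterns]
For a suitable $\alpha>0$, the binary configurations in which all large enough $n\times n$ patterns have Kolmogorov complexity at least $\alpha n^2$ form a non-empty effective shift \cite{dls,rumyantsev-ushakov}. It is not sofic, because a sofic shift always has $n\times n$ patterns that can be computed from $O(n)$ bits of boundary data \cite{dls}.
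\end{example}

This example, like the general criteria of Pavlov \cite{pavlov} and of Kass and Madden \cite{kass-madden}, needs a super-exponential number of $n\times n$ patterns. Destombes and Romashchenko \cite{dr} discovered that polynomially many patterns are enough. The computation from boundary data takes time $2^{O(n^2)}$, so it suffices to build a shift whose patterns have short descriptions, but no short descriptions that can be decoded that fast. Their main theorem \cite[Theorem~4]{dr}, restated below as Theorem~\ref{th:main}, provides such shifts.

The only earlier proof known to us is the original one \cite[Appendix~B]{dr}; see also \cite[Chapter~2]{destombes}. It builds a hierarchy of growing families of blocks, each block being an arrangement of all blocks of the previous rank. Each family is made jointly incompressible. The lower bound is then passed to subfamilies, and from there to arbitrary squares. Every such step costs decoding time, so several sequences of time bounds have to be chosen by induction. The main text of \cite{dr} has an easier construction, but its lower bound is established only for a sparse set of sizes~$n$.

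In this paper we prove the full theorem without nested blocks. We divide $\Z^2$ into layers according to the largest power of two that divides both coordinates. The $i$-th layer has spacing about $2^i$, and we color it with the much larger period $2^{ci}$, where $c$ is a constant. An $n\times n$ square contains a whole period of a layer with spacing about $n^{1/c}$, which carries about $n^{2-2/c}$ freely chosen bits; this gives the lower bound. The same square has at most one point outside the first $\lceil\log n\rceil$ layers, and these layers have a common period of about $n^c$; this gives the upper bound. The coloring of a layer does not depend on any other layer, and the only time bound in the construction is the one given in the theorem.

\begin{remark}
The ingredients have a history. Configurations made of periodic layers are Toeplitz configurations \cite{jacobs-keane}, and Toeplitz words are a known source of polynomial block complexity \cite{cassaigne-karhumaki}. The closest precedent for our lower bound is due to Rumyantsev \cite[Theorem~2]{rumyantsev}, who makes all factors of a sequence complex by repeating random bits along arithmetic progressions whose differences are powers of two. Periodic copying in several dimensions appears in \cite{rumyantsev-ushakov}. As in \cite{dr}, we use the classical device of searching for the first object that defeats all short and fast programs. Our contribution is the observation that one fixed system of layers yields both bounds of the theorem at all scales.
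\end{remark}

Section~\ref{s:prelim} fixes the notation. In Section~\ref{s:main} we prove the theorem and its corollary on non-soficness, and then show that the block complexity of our shifts is close to the smallest possible.

\section{Preliminaries}\label{s:prelim}

\paragraph{Shift spaces}
A \emph{configuration} is a map from $\Z^2$ to a finite alphabet, and a \emph{pattern} is such a map defined on a finite subset of $\Z^2$. An $n\times n$ pattern has domain $B_n=\{0,\ldots,n-1\}^2$. A set of forbidden patterns defines the \emph{shift} of all configurations that contain no translate of any of them. Shifts are required to be non-empty. A shift is an \emph{SFT} if it can be defined by a finite set of forbidden patterns, and \emph{effective} if it can be defined by a decidable set. It is \emph{sofic} if it is the image of an SFT under a map $\pi$ between alphabets, applied at every point. A pattern is \emph{globally admissible} if it occurs in a configuration of the shift. The \emph{block complexity} is the number of globally admissible $n\times n$ patterns, as a function of~$n$.

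\paragraph{Kolmogorov complexity}
Fix a standard universal Turing machine and a natural binary encoding of patterns. We write $\CK(P)$ for the length of a shortest binary program that prints $P$, and $\CK^t(P)$ for the length of a shortest one that does so within $t$ steps ($\infty$ if there is none). We need only the invariance theorem \cite{li-vitanyi}: if a fixed algorithm computes $P$ from a string of $\ell$ bits in $t$ steps, then $\CK(P)$ and $\CK^{\poly(t+\ell)}(P)$ are at most $\ell+O(1)$.

Logarithms are binary. As usual, bounds with $O(\cdot)$ and $\Omega(\cdot)$ are asserted for all large enough $n$. The hidden constants may depend on the shift, but not on the pattern.

\section{Periodic layers separate plain and time-bounded complexity}\label{s:main}

We begin with a necessary condition for soficness. It is the easy part of an argument of Durand, Levin, and Shen \cite{dls}; the stronger version in \cite[Theorem~3]{dr} will not be needed.

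\begin{proposition}\label{p:sofic}
For every sofic shift on $\Z^2$ there is a constant $d$ such that, for every $n$, some globally admissible $n\times n$ pattern $P$ satisfies $\CK^{2^{dn^2}}(P)\le dn$.
\end{proposition}

\begin{proof}
Let the shift be the image under $\pi$ of an SFT whose forbidden patterns fit in an $r\times r$ square. Take a configuration $y$ of this SFT, and let $F$ be its restriction to the frame of width $r$ around $B_n$. Let $Q$ be the lexicographically first coloring of $B_n$ such that $Q\cup F$ contains no forbidden pattern; such colorings exist, since $y$ provides one. Every $r\times r$ square either misses $B_n$ or lies in the union of $B_n$ and the frame. So replacing $y$ by $Q$ on $B_n$ gives a configuration of the SFT, and $P=\pi(Q)$ is globally admissible. Exhaustive search computes $P$ in time $2^{O(n^2)}$ from $n$ and $F$, that is, from $O(n)$ bits.
\end{proof}

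The main theorem gives effective shifts that violate this condition and yet have very few patterns.

\begin{theorem}[Destombes and Romashchenko \cite{dr}]\label{th:main}
Let $\epsilon>0$, and let $T(n)$ be a computable time bound. There is an effective shift on $\Z^2$ in which, for every $n$, all globally admissible $n\times n$ patterns $P$ satisfy
\begin{itemize}
\item[(i)] $\CK(P)=O(\log n)$, and
\item[(ii)] $\CK^{T(n)}(P)=\Omega(n^{2-\epsilon})$.
\end{itemize}
\end{theorem}

\begin{corollary}[\cite{dr}]\label{c:main}
Some effective shift on $\Z^2$ has polynomial block complexity and is not sofic.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{th:main} with $\epsilon=2/3$ and $T(n)=2^{n^3}$. By (i), there are at most $2^{O(\log n)}$ globally admissible $n\times n$ patterns. By (ii) and Proposition~\ref{p:sofic}, the shift is not sofic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
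Fix an integer $c\ge2$ with $2/c\le\epsilon$. For $i\ge1$ put
\[
L_i=2^{i-1}\Z^2\setminus 2^i\Z^2,\qquad N_i=2^{ci},\qquad m_i=(N_i/2^i)^2=N_i^{2-2/c}\ge N_i .
\]
The \emph{layers} $L_i$ are disjoint, and $L_1\cup\dots\cup L_k=\Z^2\setminus2^k\Z^2$; see Fig.~\ref{f:layers}. Call a coloring $w\colon L_i\to\{0,1\}$ \emph{periodic} if it is invariant under translations by $N_i\Z^2$. The layer $L_i$ consists of three residue classes of $\Z^2$ modulo $2^i$, hence of $3m_i$ classes modulo $N_i$. So it has exactly $2^{3m_i}$ periodic colorings.

An $n\times n$ pattern $P$ \emph{matches} a periodic coloring $w$ of $L_i$ at a position $u\in\Z^2$ if
\[
P(v)=w(u+v)\quad\text{for all } v\in B_n \text{ with } u+v\in L_i .
\]
Only the class of $u$ modulo $N_i$ matters here. Call a binary $n\times n$ pattern $P$ \emph{$i$-simple} if $N_i\le n<N_{i+1}$ and $\CK^{T(n)}(P)<m_i$.

\begin{claim}\label{cl:choice}
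Given $i$, we can compute a periodic coloring $w_i$ of $L_i$ that no $i$-simple pattern matches at any position.
\end{claim}

Indeed, there are fewer than $2^{m_i}$ programs shorter than $m_i$, so there are fewer than $2^{m_i}$ $i$-simple patterns of all sizes together. There are $N_i^2\le m_i^2<2^{2m_i}$ positions modulo $N_i$. A square of side at least $N_i$ meets every residue class modulo $N_i$, so an $i$-simple pattern at a given position matches at most one periodic coloring. Thus fewer than $2^{3m_i}$ periodic colorings are excluded, and we let $w_i$ be the lexicographically first remaining one. We can compute it, because we can list the $i$-simple patterns: for each $n$ with $N_i\le n<N_{i+1}$, run all programs shorter than $m_i$ for $T(n)$ steps.

\medskip

Now we define the shift. For $n\ge2$ write $k=\lceil\log n\rceil$. Call a binary $n\times n$ pattern \emph{legal} if it matches all of $w_1,\ldots,w_k$ at one common position $u$. Since $N_1,\ldots,N_k$ divide $N_k$, we may take $u\in B_{N_k}$, so legality is decidable. Let $\mathcal S$ be the set of binary configurations in which all $n\times n$ patterns with $n\ge2$ are legal. It contains the configuration that equals $w_i$ on each $L_i$ and $0$ at the origin. Hence $\mathcal S$ is a non-empty effective shift, and it suffices to prove (i) and (ii) for legal patterns.

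\begin{claim}\label{cl:upper}
There are at most $2(2n)^{2c}$ legal $n\times n$ patterns $P$, and each has $\CK(P)=O(\log n)$.
\end{claim}

Since $n\le 2^k$, the square $u+B_n$ contains at most one point of $2^k\Z^2$. All its other points lie in $L_1\cup\dots\cup L_k$, where the letters of $P$ are prescribed by $w_1,\ldots,w_k$. So $P$ can be computed from $n$, the position $u\in B_{N_k}$, and one more bit. Both assertions follow, because $N_k<(2n)^c$.

\begin{claim}\label{cl:lower}
If $n\ge 2^c$, then every legal $n\times n$ pattern $P$ has $\CK^{T(n)}(P)\ge(n/2^c)^{2-2/c}$.
\end{claim}

Take $i\ge 1$ with $N_i\le n<N_{i+1}$. Then $i\le k$, so $P$ matches $w_i$. By Claim~\ref{cl:choice}, $P$ is not $i$-simple, which means that $\CK^{T(n)}(P)\ge m_i=N_i^{2-2/c}$. Finally, $N_i=N_{i+1}/2^c>n/2^c$.

\medskip

Claims~\ref{cl:upper} and~\ref{cl:lower} give (i) and (ii).
\end{proof}

\begin{figure}[t]
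\[
\begin{array}{|cccccccc|}
\hline
1&2&1&3&1&2&1&3\\
1&1&1&1&1&1&1&1\\
1&2&1&2&1&2&1&2\\
1&1&1&1&1&1&1&1\\
1&2&1&\bigstar&1&2&1&3\\
1&1&1&1&1&1&1&1\\
1&2&1&2&1&2&1&2\\
1&1&1&1&1&1&1&1\\
\hline
\end{array}
\]
\caption{An $8\times8$ square, with the points of $L_i$ labeled by $i$. The first three layers cover everything except the starred point, which belongs to $8\Z^2$.}\label{f:layers}
\end{figure}

The theorem and the corollary are now proved. The rest of this section contains complements.

\begin{remark}
It is noted in \cite{dr} that (i) can be strengthened to $\CK^{\hat T(n)}(P)=O(\log n)$ for some computable $\hat T$. This holds for our shift too. For each $n$, the algorithm in Claim~\ref{cl:upper} has an explicit finite set of inputs and halts on all of them, so its running time is bounded by a computable function of~$n$.
\end{remark}

\begin{remark}\label{r:rational}
With $c=3$, the shift in Corollary~\ref{c:main} has block complexity $O(n^6)$. We may also take any rational $c\ge2$ and set $N_i=2^{\lceil ci\rceil}$, keeping $m_i=(N_i/2^i)^2$. Then
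\[
m_i\ge N_i^{2-2/c}\ge N_i,\qquad N_{i+1}\le2^{c+1}N_i,\qquad N_k\le2(2n)^c,
\]
so only the constants in Claims~\ref{cl:upper} and~\ref{cl:lower} change. Thus, for rational $\epsilon\le1$, Theorem~\ref{th:main} holds with block complexity $O(n^{4/\epsilon})$. Taking $\epsilon$ just below $1$, we get effective non-sofic shifts with block complexity $O(n^{4+\delta})$ for every $\delta>0$.
\end{remark}

Could a more elaborate construction achieve (ii) with far fewer patterns? It is shown in \cite[Proposition~1]{dr}, by compressing with a dictionary of blocks, that the theorem fails for $\epsilon=0$. We use the same argument, but store the dictionary recursively by quarters, as is common in two-dimensional data compression (cf.\ \cite{block-trees}).

\begin{proposition}\label{p:optimal}
If a shift on $\Z^2$ has block complexity $O(n^a)$, where $a>0$, then its globally admissible $n\times n$ patterns $P$ satisfy
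\[
\CK^{\poly(n)}(P)=O\bigl(n^{2-4/(a+2)}\log n\bigr).
\]
In particular, if the shift has property (ii) with $T(n)\ge2^n$, then $a\ge4/\epsilon-2$.
\end{proposition}

\begin{proof}
Let $s$ be the largest power of two not exceeding $n^{2/(a+2)}$. For $r=1,2,4,\ldots,s$, list the globally admissible $r\times r$ patterns. For $r=1$ write down the letters, and for $r>1$ represent each pattern by the indices of its four quarters in the preceding list. The lists have $O(s^a)$ entries in total, of $O(\log n)$ bits each.

Extend $P$ to a globally admissible square of side $s\lceil n/s\rceil$, cut this square into $s\times s$ blocks, and record their $O((n/s)^2)$ indices. From $n$, the lists, and these indices we recover $P$ in polynomial time. Both $s^a$ and $(n/s)^2$ are $O(n^{2-4/(a+2)})$, which gives the bound. Comparing it with (ii), we obtain $4/(a+2)\le\epsilon$.
\end{proof}

\section{Conclusion}

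The separation between plain and time-bounded complexity found in \cite{dr} can be obtained from independently chosen periodic layers. For rational $\epsilon\le 1$ the resulting block complexity is $O(n^{4/\epsilon})$, and for large time bounds no construction can lower this exponent by more than~$2$. Our proof of non-soficness needs $\epsilon<1$, so it reaches every exponent above $4$. We do not know the answer to the following question.

\begin{problem*}
Is there an effective non-sofic shift on $\Z^2$ with block complexity $O(n^a)$ for some $a<4$?
\end{problem*}

\end{document}
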